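\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\begin{document}
\title[An open cover and the symplectomorphism group]{An open cover of almost complex structures and the symplectomorphism group of small rational surfaces}
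\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symplectic rational surface with $\chi(X)\leq 7$, J.~Li and T.-J.~Li showed that $\pi_1(Symp(X,\w))$ is obtained from its monotone value by adding one copy of $\ZZ$ for each symplectic $(-2)$-sphere class. We give a short proof which treats all these surfaces at once. Each class determines an open set of almost complex structures with marked points, characterized by the existence of five exceptional curves with complement $\CC^2$. The homotopy orbit space of this set is $\CC P^\infty$, and the formula follows by a Mayer--Vietoris argument.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\w)$ is a symplectic rational surface with $\chi(X)\le 7$. Thus $X$ is $S^2\times S^2$ or $X_k=\CC P^2\# k\overline{\CC P^2}$ with $0\le k\le4$. We write $G=Symp_h(X,\w)$ for the group of symplectomorphisms acting trivially on homology, $\mJ_\w$ for the contractible space of tamed almost complex structures, and $N_\w$ for the number of homology classes of embedded symplectic $(-2)$-spheres.

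For a monotone form $\w_{mon}$ the homotopy type of $G$ was found in \cite{Gro85,LP04,Eva11}. Other forms were studied one surface at a time in \cite{Abr98,AM00,LP04,AP13,AE19}, and $G$ was shown to be connected in \cite{LLW15}. J.~Li and T.-J.~Li \cite{LL20} then gave a formula for $\pi_1(G)$ which holds for every $\w$. Their proof, the only one we know in this generality, deletes from $\mJ_\w$ the walls on which a $(-2)$-class is holomorphic and computes $H_1$ of the generic part. It requires a classification of negative curves for reduced forms, a stratification of $\mJ_\w$, and an infinite dimensional Alexander--Pontrjagin duality. The walls are shown to be connected by means of relative ball packing \cite{BLW14} together with \cite{AM00,LLW15}. An injectivity statement comes from \cite{MT10}, and the cases $\chi(X)\le4$ are quoted from the literature.

The purpose of this note is to prove the same formula without any of these steps. We never isolate a wall. We study the \emph{union} of a wall with the generic part, which is an open set and is as easy to describe as the generic part alone.

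\subsection{An open cover via exceptional spheres}

Put $m=7-\chi(X)$ and $\mY=\mJ_\w\times\Conf_m(X)$, where $\Conf_m(X)$ is the space of ordered $m$-tuples of distinct points. We call these the marked points. They behave like blow-ups of size zero, and they make every $X$ look like $X_4$. Let
\[
R_\w=\{A\in H_2(X;\ZZ)\mid A\cdot A=-2,\ c_1(A)=0,\ \w(A)>0\}.
\]

\begin{dfn}\label{cover}
Let $y=(J,p_1,\dots,p_m)\in\mY$. A simple $J$-holomorphic sphere $C$ is {\bf bad} if it contains at least $c_1(C)$ marked points. Let $\mY_\emptyset$ be the set of $y$ with no bad sphere. For $A\in R_\w$, let $\mY_A\supset\mY_\emptyset$ be the set of $y$ for which every bad sphere has class $A$ and misses the marked points.
\end{dfn}

These sets are $G$-invariant. For a $G$-space $Y$ we write $Y_{hG}=EG\times_GY$, and $\sim$ denotes weak homotopy equivalence.

\begin{thm}\label{charts}
The sets $\mY_\emptyset$ and $\mY_A$ are open, the group $G$ is connected, and
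\[
(\mY_\emptyset)_{hG}\sim\star,\qquad (\mY_A)_{hG}\sim\CC P^\infty .
\]
\end{thm}

Here is the idea. Blow up four points $q_1,\dots,q_4$ of the plane. Take the three lines joining $q_1$ to the other points, and the exceptional curves over $q_1$ and $q_2$. These five curves form a tree with complement $\CC^2$, and the tree survives when $q_2,q_3,q_4$ become collinear. So it persists on the wall of $A=H-E_2-E_3-E_4$. Moreover $[\w]$ is a positive combination of the five curves exactly when $\w(A)>0$. In that case Gromov's theorem on $\CC^2$ shows that the only symmetry of the tree, up to homotopy, is one circle of rotations.

\subsection{Application to the fundamental group}

Theorem \ref{charts} says that each $A\in R_\w$ contributes one $\CC P^\infty$ to $BG$. In Section \ref{s:rank} we deduce the main theorem of \cite{LL20}.

\begin{thm}[{\cite[Theorem 1.4]{LL20}}]\label{sum}
For every symplectic rational surface $(X,\w)$ with $\chi(X)\le7$,
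\[
\pi_1(Symp_h(X,\w))\cong\ZZ^{N_\w}\oplus\pi_1(Symp_h(X,\w_{mon})).
\]
\end{thm}

The proof also computes the second summand, and so it recovers the rank formula of \cite{LL20} (Corollary \ref{4Q}). The symplectic results we quote are the basic theory of holomorphic spheres (Theorem \ref{facts}), the existence of K\"ahler models (Theorem \ref{model}), and the theorems of Gromov and Evans on $\CC^2$ and $\CC^*\times\CC$ (Theorem \ref{stein}).

Several ideas come from earlier work. Studying $G$ through a divisor, its neighborhood and its Stein complement is the method of Abreu \cite{Abr98} and Evans \cite{Eva11}, and Section \ref{s:orbit} is a version of it. The six-curve tree which we use for $\mY_\emptyset$ is due to Evans, and its positivity for arbitrary $\w$ is in \cite{LLW15}. Divisors with this positivity are known to algebraic geometers through polar cylinders; see \cite{Per13}. Subsets of $\mJ_\w$ are described by exceptional curves in \cite[\S3.4]{LL20} and \cite{LLW22}. Homotopy orbit spaces are computed stratum by stratum in \cite{AGK09} and, for up to four balls in $\CC P^2$, in \cite{AKP23}. The analogy between marked points and small blow-ups appears in \cite{LP04,McD08,AKP23}. What we add is the use of the five-curve tree to cross a wall, and the resulting open cover.

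\medskip
\noindent{\bf Notation.}\\
$\bullet$ $I$: a fixed del Pezzo complex structure on $X$.\\
$\bullet$ $\tX$: the blow-up of $(X,I)$ at $m$ general points, with new exceptional classes $e_1,\dots,e_m$.\\
$\bullet$ $\mfD_\emptyset,\mfD_A$: the trees of exceptional classes of $\tX$ which describe $\mY_\emptyset,\mY_A$.\\
$\bullet$ $\mJ_+$: the set of $J\in\mJ_\w$ whose simple spheres all have $c_1>0$.\\
$\bullet$ $H^G_*(Y,Y')$: the integral homology of the pair $(Y_{hG},Y'_{hG})$.

\section{The open cover and the quintic del Pezzo surface}

In this section we describe $\mY_\emptyset$ and $\mY_A$ by the existence of exceptional curves. Homology and cohomology in degree two are identified by Poincar\'e duality.

\subsection{General facts}

\begin{thm}[\cite{Gro85,McD90,HLS97,MS12}]\label{facts}
Let $J\in\mJ_\w$.
\begin{enumerate}
\item Each common point of two distinct simple $J$-spheres contributes at least $1$ to their intersection number, and contributes $1$ only if it is transverse. A simple $J$-sphere $C$ has $C\cdot C\ge c_1(C)-2$, with equality exactly when it is embedded.
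\item Let $B$ be the class of an embedded symplectic sphere with $B\cdot B=s-1\ge-1$. Through any $s$ distinct points there is a stable $J$-sphere of class $B$. An embedded one persists, and varies smoothly, when $J$ and the points are perturbed.
\item After an arbitrarily small perturbation, an $n$-parameter family in $\mY$ has the following property. The collections of distinct simple spheres $C_1,\dots,C_l$ in given classes, holomorphic for one member of the family, with $C_i$ passing through $s_i$ specified marked points, form a manifold of dimension $n+2\sum_i(c_1(C_i)-s_i-1)$.
\end{enumerate}
\end{thm}

Fix a complex structure $I$ which makes $X$ a del Pezzo surface. The classification of symplectic forms on rational surfaces gives the following.

\begin{thm}[\cite{LM96,McD98,LL01}]\label{model}
Every symplectic form on $X$ is diffeomorphic to an $I$-K\"ahler form.
\end{thm}

We therefore assume that $\w$ is $I$-K\"ahler. Blowing up an $m$-tuple $P$ of general points gives the quintic del Pezzo surface $\pi:\tX\to X$, with
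\[
H_2(\tX)=H_2(X)\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_m .
\]
Let $c=c_1(\tX)$. The {\bf degree} of a class $B$ is $c\cdot B$. A class is {\bf exceptional} if it has degree $1$ and square $-1$, and is a {\bf root} if it has degree $0$ and square $-2$. A {\bf standard basis} $H,E_1,\dots,E_4$ is one given by a blow-down $\tX\to\CC P^2$ to four points $q_1,\dots,q_4$. We use these classical facts \cite[Chapter 8]{Dol12}.
\begin{itemize}
\item The exceptional classes are the $E_i$ and the $L_{ij}=H-E_i-E_j$. Each contains one smooth rational curve, called a line. Distinct lines have intersection number $0$ or $1$. Their incidence graph is the Petersen graph, which is trivalent and has no triangle.
\item There are twenty roots, and each equals $H-E_2-E_3-E_4$ in a suitable standard basis.
\item Every class satisfies $B\cdot B\equiv c\cdot B \pmod 2$ and $5B\cdot B\le(c\cdot B)^2$, with equality only for multiples of $c$.
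\end{itemize}

\subsection{Curves through marked points}

Let $y=(J,p_1,\dots,p_j)\in\mJ_\w\times\Conf_j(X)$, where $0\le j\le m$. A {\bf $y$-curve} is either a marked point $p_i$, to which we give the class $e_i$, or a simple $J$-sphere $C$, to which we give the class
\[
[C]_y=[C]-\sum_{p_i\in C}e_i\in H_2(\tX).
\]
The bad spheres are the $y$-curves of degree at most $0$.

\begin{lma}\label{curves}
\begin{enumerate}
\item The classes of two distinct $y$-curves pair non-negatively.
\item The class of a $y$-curve is nonzero. It is exceptional if its degree is $1$, and a root if its degree is $0$. A sphere of degree $0$ or $1$ is embedded.
\item Every exceptional class $E$ orthogonal to $e_{j+1},\dots,e_m$ is a sum of classes of $y$-curves. The set of $y$ for which $E$ is the class of a single $y$-curve is open. On this set the curve is unique and varies smoothly.
\end{enumerate}
\end{lma}

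\begin{proof}
Part (1) is positivity of intersections. For (2), a sphere has positive area, so $B=[C]_y$ is nonzero. Each marked point on $C$ lowers both the square and the degree by one. Hence $B\cdot B\ge c\cdot B-2$, with equality exactly when $C$ is embedded. In degrees $0$ and $1$ the last fact listed above forces equality.

Part (3) is clear if $E$ is some $e_i$. Otherwise $E=B-\sum_{i\in S}e_i$ with $S\subset\{1,\dots,j\}$, and the line $E$ projects to a smooth rational curve of class $B$ and square $|S|-1$. By Theorem \ref{facts}(2) there is a stable sphere $\sum k_\alpha C_\alpha$ of class $B$ through the points $p_i$, $i\in S$. Then $E-\sum k_\alpha[C_\alpha]_y$ is a non-negative combination of $e_1,\dots,e_j$. Openness and smooth dependence also come from Theorem \ref{facts}(2), and uniqueness comes from (1).
\end{proof}

\begin{lma}\label{isotopy}
Fix a set of exceptional classes, and consider those $y$ for which each of them is the class of a $y$-curve. Locally in $y$, these curves and the marked points are the image of a fixed configuration under a diffeomorphism of $X$ depending continuously on $y$.
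\end{lma}

\begin{proof}
Let $C,C'$ be two of the spheres, of classes $E,E'$, with $n$ marked points in common. Then $C\cdot C'=E\cdot E'+n$. If $E\cdot E'=0$, they meet only at these $n$ points, transversally. If $E\cdot E'=1$, then $n=0$ because the Petersen graph has no triangle, so they meet once, transversally, at an unmarked point. For the same reason no unmarked point lies on three spheres. The point $p_i$ lies on $C$ exactly when $E\cdot e_i=1$, hence on at most three spheres.

So the incidences do not depend on $y$, and at most three pairwise transverse sheets pass through any point. Such sheets can be linearized. Choose coordinates in which the first two are $w=0$ and $z=0$. The third is the graph $w=h(z)$ of a local diffeomorphism, and replacing the coordinate $z$ by $h(z)$ puts the sheets in the form
\begin{equation}\label{linear}
\{w=0\},\qquad\{z=0\},\qquad\{z=w\}.
\end{equation}
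These charts can be chosen to vary continuously with $y$. We build the diffeomorphism from them near the marked points and intersection points, and from tubular neighborhoods elsewhere.
\end{proof}

\subsection{Two trees of exceptional classes}

For $X=X_k$ choose a standard basis in which the $e_i$ are $E_{k+1},\dots,E_4$. For $X=S^2\times S^2$ choose one in which they are $L_{12},E_3,E_4$. In this basis put
\[
\mfD_\emptyset=\{L_{12},L_{34},E_1,E_2,E_3,E_4\}.
\]
Given $A\in R_\w$, choose instead a standard basis in which $A=H-E_2-E_3-E_4$, and put
\[
\mfD_A=\{E_1,L_{12},L_{13},L_{14},E_2\}.
\]
The first four members of $\mfD_A$ are the only exceptional classes orthogonal to $A$, and $E_2\cdot A=1$. Since $A\cdot e_i=0$, we see that \emph{both trees contain all the $e_i$}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\node (a) at (0,0) {$L_{12}$}; \node (b) at (1.4,0) {$L_{34}$};
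\node (a1) at (-1.1,.6) {$E_1$}; \node (a2) at (-1.1,-.6) {$E_2$};
\node (b1) at (2.5,.6) {$E_3$}; \node (b2) at (2.5,-.6) {$E_4$};
\draw (a)--(b) (a)--(a1) (a)--(a2) (b)--(b1) (b)--(b2);
\node (c) at (6,0) {$E_1$}; \node (d) at (7.4,0) {$L_{12}$}; \node (e) at (8.8,0) {$E_2$};
\node (c1) at (4.9,.6) {$L_{13}$}; \node (c2) at (4.9,-.6) {$L_{14}$};
\draw (c)--(d) (d)--(e) (c)--(c1) (c)--(c2);
\end{tikzpicture}
\caption{The trees $\mfD_\emptyset$ and $\mfD_A$}
\end{figure}

From now on $\nu$ denotes either $\emptyset$ or an element of $R_\w$.

\begin{prp}\label{open}
A point $y\in\mY$ lies in $\mY_\nu$ if and only if every member of $\mfD_\nu$ is the class of a $y$-curve. The set $\mY_\nu$ is open and connected, and it contains $(I,P)$.
\end{prp}

\begin{proof}
Let $y\in\mY_\nu$ and $E\in\mfD_\nu$, and decompose $E$ by Lemma \ref{curves}(3). If $\nu=\emptyset$, every summand has positive degree, so there is only one. If $\nu=A$, then $E=E'+nA$, where $n\ge0$ and $E'$ is the class of a $y$-curve of degree $1$. Since $E\cdot A\ge0$, the equation
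\[
-1=E'\cdot E'=-1-2n\,E\cdot A-2n^2
\]
gives $n=0$.

Conversely, suppose that all members of $\mfD_\nu$ are represented, and let $B=[C]_y$ for a bad sphere $C$. Then $B$ pairs non-negatively with $\mfD_\nu$ and $c\cdot B\le0$. We have
\[
2c=3L_{12}+3L_{34}+E_1+E_2+E_3+E_4,\qquad c=2E_1+L_{12}+L_{13}+L_{14}.
\]
For $\nu=\emptyset$ the first identity makes $B$ orthogonal to $\mfD_\emptyset$, so $B=0$, which is impossible. For $\nu=A$ the second makes $B$ orthogonal to $E_1,L_{12},L_{13},L_{14}$, so $B=nA$ with $n=B\cdot E_2\ge0$. As $B$ is a root, $n=1$.

Openness follows from Lemma \ref{curves}(3), and the lines of $\tX$ show that $(I,P)\in\mY_\nu$. By Theorem \ref{facts}(3) generic points and generic paths of $\mY$ lie in $\mY_\emptyset$. Hence any open set containing $\mY_\emptyset$ is connected.
\end{proof}

\begin{lma}\label{forget}
Forgetting the marked points is a surjective fibration $\mY_\emptyset\to\mJ_+$. Its fiber $Q$ over $I$ is connected and does not depend on $\w$.
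\end{lma}

\begin{proof}
Add the points one at a time. For $y=(J,p_1,\dots,p_j)$ with $j<m$, the tuple $(y,p)$ has no bad sphere exactly when $y$ has none and $p$ avoids the $y$-curves of degree $1$. By Lemma \ref{curves} there is then one such curve for each exceptional class orthogonal to $e_{j+1},\dots,e_m$. By Lemma \ref{isotopy} each step is a fiber bundle. Its fiber is the complement in $X$ of finitely many spheres and points, so it is nonempty and connected. Finally, the definition of a bad $I$-sphere does not involve $\w$.
\end{proof}

\section{Homotopy orbits of the open sets}\label{s:orbit}

In this section we prove Theorem \ref{charts}. Fix $\nu$. Let $D=\bigcup D_i\subset X$ be the image under $\pi$ of the lines in $\mfD_\nu$, and let $U=X\setminus D$. The curve $D$ is a simply connected union of smooth spheres and contains $P$. Call the image of $L_{12}$ (if $\nu=\emptyset$) or of $E_1$ (if $\nu=A$) the {\bf center} of $D$. If this line is contracted by $\pi$, the center is a triple point. All other singular points of $D$ are nodes. Near any point of $D$ its sheets are among those in \eqref{linear}, in suitable holomorphic coordinates.

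We will twice use a logarithmic cutoff at a singular point $x$. Fix a smooth function $\beta:\RR\to[0,1]$ which is $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. With $r$ the coordinate distance to $x$, put $\rho=\beta(\delta\log r)$. Then $\rho=1$ near $x$, its support shrinks to $x$ as $\delta\to0$, and
\begin{equation}\label{cutoff}
r|\nabla\rho|+r^2|\nabla^2\rho|=O(\delta).
\end{equation}

Choose a Hermitian quadratic function $\psi$ such that $\w+i\partial\bar\partial\psi$ is positive at $x$ and makes two of the sheets orthogonal there. By \eqref{cutoff}, the form $\w+i\partial\bar\partial(\rho\psi)$ is within $O(\delta)$ of a convex combination of $\w$ and $\w+i\partial\bar\partial\psi$. So it is K\"ahler for small $\delta$, and it is isotopic to $\w$ by Moser's theorem. In proving Theorem \ref{charts} we may therefore assume that
\begin{equation}\label{orth}
\text{at each singular point of $D$, two of the sheets are $\w$-orthogonal.}
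\end{equation}

\subsection{The complement of $D$}

\begin{thm}[\cite{Gro85}, {\cite[Theorem 1.6 and Proposition 2.2]{Eva11}}]\label{stein}
Let $U$ be biholomorphic to $\CC^2$ or $\CC^*\times\CC$. Let $\phi$ be an exhausting strictly plurisubharmonic function on $U$ with compact critical set. Then the group $Symp_c(U,i\partial\bar\partial\phi)$ of compactly supported symplectomorphisms is weakly contractible.
\end{thm}

\begin{lma}\label{complement}
$Symp_c(U,\w)\sim\star$.
\end{lma}

\begin{proof}
Since $\mfD_\nu$ contains every $e_i$, the set $U$ is the complement in $\tX$ of the lines in $\mfD_\nu$. For $\nu=\emptyset$ it is the complement of two lines in $\CC P^2$, which is $\CC^*\times\CC$. For $\nu=A$ put the line $q_1q_2$ at infinity. Choose affine coordinates $(u,v)$ in which $q_3=(0,0)$, $q_4=(1,0)$, and the lines through $q_1$ are $u=\mathrm{const}$. Then $(u,v)\mapsto(u,u(u-1)v)$ lifts to an isomorphism $\CC^2\to U$.

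Next we write $\pi^*[\w]=dH-\sum b_iE_i$ as a positive combination of $\mfD_\nu$. The lines $e_i$ have area zero, and all other lines have positive area. For $\nu=A$,
\[
\pi^*[\w]=(d-b_1)E_1+(d-b_3-b_4)L_{12}+b_3L_{13}+b_4L_{14}+(d-b_2-b_3-b_4)E_2 .
\]
The coefficients are the areas of $L_{12}+E_2$, $L_{34}$, $E_3$, $E_4$ and $A$, so they are positive. For $\nu=\emptyset$ and any $t$,
\[
\pi^*[\w]=tL_{12}+(d-t)L_{34}+\sum_{i=1,2}(t-b_i)E_i+\sum_{j=3,4}(d-t-b_j)E_j .
\]
The four lines $L_{ij}$ with $i\le2<j$ have positive area. So we can take $\max(b_1,b_2)<t<d-\max(b_3,b_4)$, and all coefficients are positive.

Pushing forward gives $[\w]=\sum a_i[D_i]$ with $a_i>0$. Let $s_i$ be the defining section of $\mathcal O(D_i)$, and choose Hermitian metrics on these bundles. By the $\partial\bar\partial$-lemma there is $h\in C^\infty(X)$ such that
\[
\w|_U=\tfrac{i}{2\pi}\partial\bar\partial\phi,\qquad \phi=h-\sum a_i\log\|s_i\|^2 .
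\]
The function $\phi$ is exhausting. In the coordinates \eqref{linear} at a point $x\in D$ we have $r\partial_r\phi=-2\sum_{D_i\ni x}a_i+O(r)$. So $\phi$ has no critical point near $D$, and Theorem \ref{stein} applies.
\end{proof}

\subsection{Germs along $D$}

A compact family of germs always means a family defined on a common neighborhood. Fibrations and weak equivalences between spaces of germs refer to such families; formally, one works with the simplicial sets that they define.

Call a point of $D$ {\bf special} if it is singular or belongs to $P$. Let $\Gamma$ be the group of germs along $D$ of orientation preserving diffeomorphisms which fix the special points and preserve each oriented $D_i$. No symplectic condition is imposed.

\begin{lma}\label{germs}
$\Gamma\sim\star$ if $\nu=\emptyset$, and $\Gamma\sim S^1$ if $\nu=A$.
\end{lma}

\begin{proof}
We build $D$ from its center, one sphere at a time, and write $\Gamma(Z)$ for the group of germs along $Z\subset D$ satisfying the same conditions. Let $\Diff(S^2,n)$ be the group of orientation preserving diffeomorphisms fixing $n$ points. By Smale's theorem \cite{Sma59}, for $n\le3$ it is equivalent to its subgroup of M\"obius maps. So it is contractible for $n=3$, while for $n=1,2$ the derivative at one of the fixed points is an equivalence to $GL_2^+(\RR)\sim S^1$.

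First let $Z$ be the center. If it is a triple point, conjugation by dilations retracts $\Gamma(Z)$ onto the linear maps preserving \eqref{linear}. These are the maps $g\oplus g$ with $g\in GL_2^+(\RR)$. If $Z$ is a sphere, it has three special points. Choose a tubular neighborhood in which the crossing sheets are fibers. Conjugation by fiberwise dilations retracts $\Gamma(Z)$ onto the automorphisms of the oriented normal bundle which cover an element of $\Diff(S^2,3)$. This group is equivalent to $\Map(S^2,S^1)\sim S^1$. In both cases,
\begin{equation}\label{center}
\Gamma(Z)\to GL^+(T_xC)\ \text{ is an equivalence for every other sphere $C\subset D$ meeting $Z$ at a point $x$.}
\end{equation}

Now let $Z$ be any stage, and attach a sphere $C$ with $n$ special points, where $Z\cap C=\{x\}$. Consider the square
\[
\begin{CD}
\Gamma(Z\cup C) @>>> \Diff(S^2,n)\\
@VVV @VVV\\
\Gamma(Z) @>>> GL^+(T_xC).
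\end{CD}
\]
The vertical maps are fibrations by isotopy extension. The left fiber consists of germs along $C$ which are the identity near $x$. The other singular points on $C$ are nodes, so as before this fiber retracts onto the normal bundle automorphisms which are the identity near $x$ and cover an element of $\Diff(S^2,n)$. Those covering the identity form a group equivalent to $\Omega^2S^1\sim\star$. Hence the top map is an equivalence between the two fibers.

It follows that attaching a sphere with $n\le2$ does not change the homotopy type of the connected group $\Gamma(Z)$. For $\nu=A$ every attached sphere has $n\le2$, so $\Gamma\sim S^1$. For $\nu=\emptyset$ attach the image of $L_{34}$ first. It has $n=3$, and the bottom map is an equivalence by \eqref{center}. So the top map is an equivalence and $\Gamma(Z\cup C)\sim\star$. The remaining spheres have $n=1$.
\end{proof}

\subsection{Proof of Theorem \ref{charts}}

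Let $\mF$ be the space of pairs $(J,f)$ of the following kind: $J\in\mJ_\w$, and $f$ is a germ along $D$ of an orientation preserving embedding into $X$, such that each $f(D_i)$ is $J$-holomorphic and $f_*[D_i]=[D_i]$. The group $G$ acts on $\mF$ on the left, and $\Gamma$ acts on the right. By Proposition \ref{open} and Lemma \ref{isotopy}, the map $(J,f)\mapsto(J,f(P))$ is a $G$-equivariant principal fibration
\begin{equation}\label{principal}
\Gamma\to\mF\to\mY_\nu .
\end{equation}
Its base and fiber are connected, so $\mF$ is connected.

\begin{lma}\label{orbit}
The orbit map $G\to\mF$, $g\mapsto(g_*I,g)$, is a weak equivalence.
\end{lma}

\begin{proof}
Let $\mF^\w\subset\mF$ consist of the pairs with $f$ symplectic. In two steps we deform any compact family in $\mF$ into $\mF^\w$, without moving a given compact subfamily which lies in $\mF^\w$. This will show that $\mF^\w\sim\mF$.

\smallskip\noindent{\bf Step 1: the singular points.}
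At a singular point $x$, the structure $f^*J$ preserves the two $\w$-orthogonal planes of \eqref{orth} and induces their given orientations. So near $x$ it is tamed by $\w$ as well as by $f^*\w$. Let $\alpha=O(r)$ be the radial primitive of $\w-f^*\w$. By \eqref{cutoff},
\[
f^*\w+t\,d(\rho\alpha)=(1-t\rho)f^*\w+t\rho\,\w+O(\delta),\qquad 0\le t\le1.
\]
Hence for small $\delta$, uniformly over the family, the forms $\w_t=\w+t\,d(f_*(\rho\alpha))$ on $X$ tame $J$. Let $\varphi_t$ be the Moser isotopy, so that $\varphi_t^*\w_t=\w$. The path $(\varphi_t^*J,\varphi_t^{-1}f)$ lies in $\mF$, and its endpoint is symplectic near $x$. We do this at each singular point.

\smallskip\noindent{\bf Step 2: the smooth part.}
Now keep $J$ fixed, and precompose $f$ with three paths in $\Gamma$ which are the identity near the singular points. These are the steps of the symplectic neighborhood theorem.

The area forms $f^*\w$ and $\w$ on $D_i$ have the same integral and agree near the singular points. Their difference has a primitive, depending linearly on it, which vanishes near the singular points and at the points of $P$. The resulting Moser isotopy, extended to a tubular neighborhood, makes $f^*\w=\w$ on $TD_i$.

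There is then a unique automorphism $a$ of $TX|_{D_i}$ which is the identity on $TD_i$, is a positive scalar on each normal fiber, and satisfies $a^*f^*\w=\w$. The maps $(1-t)\,\mathrm{id}+ta$ are invertible, and the exponential map turns them into an isotopy of germs fixing $D_i$. After it, $f^*\w=\w$ at every point of $D$.

Finally, the fiberwise radial primitive of $f^*\w-\w$ vanishes along $D$ and near the singular points. Its Moser isotopy makes $f$ symplectic. All the deformations in both steps are continuous in $(J,f)$, and they are constant when $f$ is already symplectic.

\smallskip\noindent{\bf Step 3: extension to $X$.}
Let $\mE$ be the space of germs $f$ along $D$ of symplectic embeddings with $f_*[D_i]=[D_i]$. Since $D$ has arbitrarily small simply connected neighborhoods, paths in $\mE$ extend to Hamiltonian isotopies of $X$, also in families. So the maps $\mF^\w\to\mE$ and $G\to\mE$ are fibrations.

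Given $f\in\mE$, choose a compatible $J_1$ equal to $f_*I$ near $f(D)$. S\'evennec's transform $J\mapsto T=(J+J_1)^{-1}(J-J_1)$ identifies $\mJ_\w$ with the $J_1$-antilinear endomorphisms of pointwise norm less than $1$ \cite{Aud94}. A $J_1$-invariant plane is $J$-invariant exactly when it is $T$-invariant. So the fiber of $\mF^\w\to\mE$ becomes a nonempty convex set, and $\mE\sim\mF^\w\sim\mF$. In particular $\mE$ is connected. The fiber of $G\to\mE$ is $Symp_c(U,\w)$, so this map is an equivalence by Lemma \ref{complement}. It factors as $G\to\mF^\w\to\mE$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charts}]
Openness is in Proposition \ref{open}. By Lemma \ref{orbit}, $G$ is connected and $\mF_{hG}\sim G_{hG}\sim\star$. By \eqref{principal} we get $(\mY_\nu)_{hG}\sim B\Gamma$, and Lemma \ref{germs} identifies this space.
\end{proof}

\section{The group \texorpdfstring{$\pi_1(Symp_h(X,\w))$}{pi1(Symp)}}\label{s:rank}

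\subsection{Proof of Theorem \ref{sum}}

The space $Q$ of Lemma \ref{forget} does not depend on $\w$, and $N_{\w_{mon}}=0$. So Theorem \ref{sum} follows by applying the next statement to $\w$ and to $\w_{mon}$.

\begin{thm}\label{rank}
$\pi_1(G)\cong\ZZ^{N_\w}\oplus\pi_1(Q)$.
\end{thm}

\begin{proof}
$\bullet$ We have $N_\w=|R_\w|$. Indeed, the class of a symplectic $(-2)$-sphere lies in $R_\w$ by adjunction. Conversely, for $A\in R_\w$ Theorem \ref{charts} shows that $\mY_A\ne\mY_\emptyset$. So $A$ is the class of a simple $J$-sphere for some tamed $J$, and this sphere is embedded by Lemma \ref{curves}(2).

\smallskip
$\bullet$ Let $\mW=\mJ_+\times\Conf_m(X)$ and $\mY'=\mW\cup\bigcup_{A\in R_\w}\mY_A$. The set $\mW$ is open because $\mJ_+$ is the projection of $\mY_\emptyset$. By Definition \ref{cover}, any two members of this open cover of $\mY'$ meet exactly in $\mY_\emptyset$. Excision, Mayer--Vietoris and Theorem \ref{charts} give
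\[
H^G_*(\mY',\mW)\cong\bigoplus_{A\in R_\w}H_*^G(\mY_A,\mY_\emptyset)\cong\bigoplus_{A\in R_\w}\widetilde H_*(\CC P^\infty).
\]

By Theorem \ref{facts}(3), a member $y=(J,p_1,\dots,p_m)$ of a generic family with at most three parameters has at most one bad sphere, and this sphere has degree $0$. If it exists and misses the marked points, then its class $A$ lies in $R_\w$ and $y\in\mY_A$. Otherwise every simple $J$-sphere has $c_1>0$ and $y\in\mW$. So the pair $(\mY,\mY')$ is $3$-connected, and
\begin{equation}\label{relative}
H_2^G(\mY,\mW)\cong\ZZ^{N_\w},\qquad H_3^G(\mY,\mW)=0.
\end{equation}

\smallskip
$\bullet$ It remains to forget the marked points. The space $(\mJ_\w)_{hG}\sim BG$ is simply connected, with $\pi_2=\pi_1(G)$. In the fibration $Q\to(\mY_\emptyset)_{hG}\to(\mJ_+)_{hG}$ the fiber is connected and the total space is weakly contractible. So $(\mJ_+)_{hG}$ is simply connected, with $\pi_2=\pi_1(Q)$.

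The pair $(\mY_{hG},\mW_{hG})$ fibers over $((\mJ_\w)_{hG},(\mJ_+)_{hG})$ with simply connected fiber $\Conf_m(X)$. In its Serre spectral sequence $E^2_{p,q}$ vanishes when $p\le1$ or $q=1$. Hence $H_n^G(\mJ_\w,\mJ_+)\cong H_n^G(\mY,\mW)$ for $n=2,3$. By \eqref{relative} and the Hurewicz theorem, the sequence of $H^G_*$ for the pair $(\mJ_\w,\mJ_+)$ reads
\[
0\to\pi_1(Q)\to\pi_1(G)\to\ZZ^{N_\w}\to0 .
\]
This sequence of Abelian groups splits.
\end{proof}

\subsection{Explicit computation}

The proof of Lemma \ref{forget} identifies $Q$. For $X_k$ it consists of the $(4-k)$-tuples which complete the $k$ blown-up points to a projective frame. So it is a copy of the subgroup of $PGL_3(\CC)$ fixing those $k$ points. For $S^2\times S^2$ it consists of the triples with distinct coordinates in each factor, so it is a copy of $PGL_2(\CC)^2$. This gives the first row of the table below. The second row counts the roots in $H_2(X)$ up to sign.
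\[
\begin{array}{c|cccccc}
X&\CC P^2&S^2\times S^2&X_1&X_2&X_3&X_4\\ \hline
\pi_1(Q)\cong\pi_1(Symp_h(X,\w_{mon}))&\ZZ_3&\ZZ_2\oplus\ZZ_2&\ZZ&\ZZ^2&\ZZ^2&0\\
\text{pairs of roots}&0&1&0&1&4&10
\end{array}
\]

\begin{cor}[{cf. \cite[Corollary 1.5]{LL20}}]\label{4Q}
Let $r^+$ be the number of pairs $\pm A$ of roots in $H_2(X)$ with $\w(A)=0$. Then
\[
r^++\rank\pi_1(Symp(X,\w))=\tfrac12(\chi(X)-2)(\chi(X)-3).
\]
\end{cor}

\begin{proof}
The sum $r^++|R_\w|$ is the number of pairs of roots. Now apply Theorem \ref{rank} and the table.
\end{proof}

\subsection{Some remarks}

By \cite{LW12}, the roots of area zero are the classes of Lagrangian spheres, and their reflections generate the homological action of $Symp(X,\w)$. Since $G$ is connected, $\pi_0(Symp(X,\w))$ is the Weyl group of these roots, and $r^+$ is its number of positive roots, as in \cite{LL20}. Thus $\pi_0$ and $\pi_1$ depend only on the set of roots of area zero, and both change whenever this set grows. This is the stability and variation along the faces of the reduced cone described there.

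The paper \cite{LL20} also establishes a stratification of $\mJ_\w$ for $\chi(X)\le8$, which serves there as a tool for Theorem \ref{sum}. It is neither used nor reproved here.

\end{document}
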